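\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cgrad}[1]{\nabla^{\circ}_{#1}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Chordal augmentations and bounded cyclic expansion]{Chordal Augmentations and Classes with Bounded Cyclic Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of graphs is nowhere dense if and only if its short cycles can be given chords, round after round, with the clique number bounded in each round. We construct such {\em chordal augmentations} with an optimal number of cliques on every single graph, and show that this number bounds the size of constant-depth circuits for all first-order queries. We then determine when it is linear. The answer is a new invariant, the {\em cyclic grad}. Classes with bounded cyclic expansion lie strictly between those with locally bounded expansion and the nowhere dense ones. Among subgraph-closed classes they are exactly those on which all pattern optimization problems have dynamic programs of linear size, and on them every first-order query has circuits of linear size.
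\end{abstract}

\maketitle

\section{Introduction}
Consider first a concrete task. A graph $G$ is fixed, weights arrive on its edges, and we want the lightest image in $G$ of a small pattern $F$. Write $|G|=|V(G)|+|E(G)|$. If $G$ is planar, dynamic programming finds the answer with $O(|G|)$ operations. It does so too if the girth of $G$ exceeds the order of $F$, because every image is then a forest. Bounded expansion explains the first example but not the second, since graphs of large girth may have any average degree. What do the two examples share, and how far does it extend?

Our starting point is the theorem of Ne\v set\v ril and Ossona de Mendez.

\begin{theorem}[\cite{NO1}]
\label{th:old}
For a class of graphs, having bounded expansion, having low tree-width colorings, and having transitive fraternal augmentations with bounded indegrees are equivalent properties.
\end{theorem}

On these classes, subgraph isomorphism \cite{NO2} and all first-order properties \cite{DKT} can be decided in linear time. Toru\'nczyk \cite{Tor} obtained circuits of linear size for weighted queries; see also \cite{PST} for circuits which take the graph itself as input.

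For wider classes the known general bound is $O(n^{1+\varepsilon})$, where $n$ is the order of the graph. It was proved for locally bounded tree-width by Frick and Grohe \cite{FG}, for locally bounded expansion by Dvo\v r\'ak, Kr\'al' and Thomas \cite{DKT}, and for nowhere dense classes by Grohe, Kreutzer and Siebertz \cite{GKS}. Later work treats richer queries with the same bound \cite{SSV,BS}, and extends tractability to dense classes \cite{DMT}. The loss is already present in the structure theory. On nowhere dense classes the constants of Theorem~\ref{th:old} become $n^{\varepsilon}$ \cite{NO3}, and the quantifier elimination of \cite{DKT} fails \cite{GJOSV}. This suggests two questions:
\begin{itemize}
\item Do nowhere dense classes have an augmentation theorem with constant bounds, and what quantity is hidden behind $n^{1+\varepsilon}$?
\item For which classes is this quantity linear?
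\end{itemize}

We answer both questions, in Theorems \ref{th:nd}, \ref{th:fo} and \ref{th:main}.

A {\em chordal augmentation} of $G$ is a sequence $G=G_1\subseteq G_2\subseteq\dotsb$ of graphs on the same vertices such that every cycle of $G_i$ of length between $4$ and $i+3$ has a chord in $G_{i+1}$. Transitive fraternal augmentations are examples. We prove that {\em a class is nowhere dense if and only if its graphs have chordal augmentations with $\omega(G_i)\leq f(i)$}, for some function $f$.

The hidden quantity is the number of cliques of the augmentation. Let $\beta_k(G)$ be the least number of bags from which one can assemble a tree-decomposition of every subgraph of order at most $k$. On every graph this is, up to a constant factor, the cost of dynamic programming for patterns of order at most $k$. Each $G_i$ in our augmentation has $O(\beta_k(G))$ cliques, for some $k$ depending on $i$ and on the class. We deduce that {\em on a nowhere dense class every first-order query is evaluated by constant-depth circuits of size $O(\beta_k(G))$}, for some $k$. Thus, graph by graph, first-order logic costs no more than pattern optimization.

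Call a family of cycles {\em polyhedral} if any two of them are disjoint or intersect in a path, possibly a single vertex. A class has {\em bounded cyclic expansion} if, for each $r$, the polyhedral families of cycles of length at most $r$ have size linear in the number of edges they use. We prove that {\em for subgraph-closed classes this condition is equivalent to $\beta_k(G)=O(|G|)$ for all $k$}. It holds for all classes with locally bounded expansion, and it survives the addition of an apex vertex. So all these classes have first-order circuits of linear size.

Two limits of the results should be stated. The circuits are built for a given graph, in time $O(n^{1+\varepsilon})$, and then serve for all weights or relations placed on it; we do not claim linear time when the graph itself is new. Also, our lower bounds concern dynamic programming, that is, $(\min,+)$ circuits. We prove no converse for Boolean circuits.

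Several tools are borrowed. The use of many tree-decompositions for one pattern goes back to \cite{AYZ,Marx}. Reading bags off a monotone circuit is the method of \cite{JS,KPR}; see also \cite{BV}. Highly connected pairs are joined by an edge in \cite{Bod}. Our counting rests on F\"uredi's homogeneous families \cite{Fur}. Limits of nowhere dense classes were studied in \cite{PZ,PT}, and logic on structures without short holes by Otto \cite{Otto}. Lemma~\ref{lem:select} is inspired by domination cores \cite{DK,FPST}.

Section~\ref{sec:atlas} relates $\beta_k$ to dynamic programming, and Section~\ref{sec:hom} sets up homogeneous families. The augmentation is built in Section~\ref{sec:aug}. Section~\ref{sec:grad} shows that cycles control its size. Section~\ref{sec:fo} treats first-order queries, and Section~\ref{sec:cncl} collects the results.

\section{Atlases and dynamic programming}
\label{sec:atlas}
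Graphs are simple and nonempty, and are finite except in Section~\ref{sec:fo}. A {\em hole} is an induced cycle of length at least $4$. A {\em copy} of $F$ in $G$ is an injective homomorphism. We write $\kappa(G)$ for the number of cliques of $G$, the empty one included. Implied constants may depend on the class and on all fixed parameters, but never on $G$.

A {\em depth-$r$ minor} is a minor whose branch sets have radius at most $r$. A class has {\em bounded expansion} if for each $r$ its depth-$r$ minors have bounded average degree. It is {\em nowhere dense} if for each $r$ there is $h=h(r)$ such that $K_{h,h}$ is not one of its depth-$r$ minors. We use two standard facts.

\begin{fact}[\cite{NO3}]
\label{fact:sub}
A class fails to be nowhere dense if and only if, for some $q\geq0$ and all $n$, one of its graphs contains the graph obtained from $K_n$ by subdividing every edge $q$ times.
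\end{fact}

\begin{fact}
\label{fact:chordal}
The following hold in a chordal graph.
\begin{enumerate}
\item The second vertices of two induced paths from $u$ to a non-neighbor $v$ are equal or adjacent.
\item A vertex outside an induced path which is adjacent to both its ends is adjacent to all its vertices.
\item If the graph is finite and $K$ is a clique which misses some vertex, then some vertex outside $K$ is simplicial \cite{Dirac}.
\end{enumerate}
\end{fact}

\begin{definition}
A family $\fB$ of subsets of $V(G)$ {\em decomposes} a subgraph $H$ if $H$ has a tree-decomposition each bag of which is contained in a member of $\fB$. A {\em $k$-atlas} is a family of sets of size at most $k$ which decomposes every subgraph of order at most $k$. The least size of a $k$-atlas is $\beta_k(G)$.
\end{definition}

For $k\geq 2$ we have $|G|=O(\beta_k(G))$. A coloring with $N\geq k$ colors, any $k$ of which induce a graph of tree-width less than $k$, gives $\beta_k(G)\leq\binom Nk|V(G)|$.

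A {\em pattern} is a graph $F$ without isolated vertices. Take a variable $w_{e,g}$ for each edge $e$ of $F$ and each bijection $g$ from $e$ to an edge of $G$. Let $T_F(G)$ be the least number of gates in a circuit with binary gates $\min$ and $+$, without constants, which computes
$$\min_{f:F\rightarrow G}\ \sum_{e\in E(F)}w_{e,f|e}$$
for all nonnegative inputs. The minimum is over homomorphisms, and we put $T_F(G)=0$ if there is none.

\begin{lemma}
\label{lem:dp}
If $F$ has order at most $k$ then $T_F(G)=O(\beta_k(G))$.
\end{lemma}
\begin{proof}
Let $\fB$ be a $k$-atlas. For a homomorphism $f$, decompose the image $f(F)$ by $\fB$, take preimages of the bags, and remove redundant bags. This gives a tree-decomposition of $F$ with at most $k$ nodes, in which $f$ maps every bag into a member of $\fB$.

There are boundedly many tree-decompositions of $F$ with at most $k$ nodes. For each of them run the usual dynamic program, keeping only those maps of a bag whose image lies in a member of $\fB$. Every table has at most $k^k|\fB|$ entries. Take the minimum of the results.
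\end{proof}

\begin{lemma}
\label{lem:parse}
The copies of a pattern $F$ in $G$ are all decomposed by one family of $O(T_F(G)+|G|)$ sets of size at most $|V(F)|$.
\end{lemma}
\begin{proof}
Expand an optimal circuit as a minimum of formal sums of variables. Each of these sums contains all the variables of some homomorphism: give weight $0$ to its variables and $1$ to the others.

Conversely, the sum of each homomorphism $f$ occurs. Give weight $1$ to its variables and $|E(F)|+1$ to the others. An optimal formal sum then has $|E(F)|$ terms, all of them variables of $f$. By the previous remark these terms are distinct.

Fix a derivation of the sum of $f$. It is a binary tree whose leaves are the edges of $F$ and whose inner nodes are addition gates. An inner node splits $E(F)$ into the sets $E_1,E_2$ below its children and the rest. Let its bag consist of the vertices incident with at least two of these three sets. Let the bag of a leaf be its edge. This is a tree-decomposition of $F$.

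Suppose the derivations for $f$ and $f'$ use the same gate with the same $E_1,E_2$. Exchanging their subtrees for $E_j$ gives a formal sum with exactly one variable for each edge of $F$. This must be the sum of a homomorphism. Taking $j=1,2$, we see that $f$ and $f'$ agree on the bag. So the inner bags have at most $3^{|E(F)|}T_F(G)$ different images.
\end{proof}

\begin{corollary}
\label{cor:dp}
For $k\geq2$ and all graphs $G$ we have $\beta_k(G)=\Theta\bigl(|G|+\max_F T_F(G)\bigr)$, where $F$ ranges over the patterns of order at most $k$.
\end{corollary}

\section{Homogeneous families}
\label{sec:hom}
Let $\cF$ be a nonempty set of maps from a finite set $X$ to $V(G)$. A subset of $X$ is {\em closed} if it equals $\{x: f(x)=g(x)\}$ for some $f,g\in\cF$. It is {\em proper} if it differs from $X$. The family is {\em partite} if $f(x)=g(y)$ implies $x=y$, for all $f,g\in\cF$.

\begin{definition}
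The family $\cF$ is {\em $s$-homogeneous} if, for every $f\in\cF$, every closed set $J$ and every set $S$ of at most $s$ vertices, some $g\in\cF$ agrees with $f$ on $J$ and satisfies $g(X\setminus J)\cap S=\emptyset$.
\end{definition}

The next lemma is a version of F\"uredi's theorem. We include its short proof.

\begin{lemma}[\cite{Fur}]
\label{lem:fur}
Every family $\cF$ has an $s$-homogeneous subfamily of size at least $c|\cF|$, where $c>0$ depends only on $|X|$ and $s$. If the maps are injective, the subfamily may be taken partite.
\end{lemma}
\begin{proof}
Let $k=|X|$. Injective maps are made partite by labelling the vertices of $G$ randomly with elements of $X$ and keeping the maps which respect the labels. In expectation a fraction $k^{-k}$ is kept.

We now use induction on the number of closed sets of $\cF$. For a proper closed set $J$ of $\cF$, a {\em $J$-fiber} is the set of all remaining maps with a given restriction to $J$. As long as there are a nonempty $J$-fiber and a set $S$ of at most $s$ vertices which meets $g(X\setminus J)$ for all $g$ in the fiber, delete that fiber. If at least half of $\cF$ survives, we are done.

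Otherwise some $J$ accounts for $|\cF|/2^{k+1}$ deleted maps. In each deleted $J$-fiber, a fraction at least $1/(ks)$ of the maps share their value at one element outside $J$. Keep only these. The set $J$ is not closed for the resulting family, so induction applies.
\end{proof}

Two vertices of $G$ are {\em $(r,s)$-joined} if, for every set $S$ of at most $s$ vertices, they are connected by a path of length at most $r$ with no internal vertex in $S$. Adjacent vertices are always joined.

\begin{fact}
\label{fact:hom}
Let $\cF$ be $s$-homogeneous, with $s\geq|X|$.
\begin{enumerate}
\item Intersections of closed sets are closed. So each $Y\subseteq X$ has a least closed superset $\cl(Y)$, and members which agree on $Y$ agree on $\cl(Y)$.
\item For $f\in\cF$ and $J$ closed there is a {\em sunflower} of $\lfloor s/|X|\rfloor$ members which agree with $f$ on $J$, and whose images of $X\setminus J$ are disjoint from each other and from $f(J)$.
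\item The restrictions of the members to $Y\subseteq X$ form an $s$-homogeneous family. Its closed sets are the traces on $Y$ of the closed sets.
\item Suppose the members are copies of $F$, and a path of $F$ of length at most $r$ meets a closed set exactly in its ends $a,b$. Then $f(a)$ and $f(b)$ are $(r,s)$-joined for all $f\in\cF$.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), take closed sets $J,J'$ and $f\in\cF$. Choose $g$ equal to $f$ on $J$, and then $g'$ equal to $g$ on $J'$, each avoiding $f(X)$ elsewhere. Then $f$ and $g'$ agree exactly on $J\cap J'$. For (2), choose the members one at a time. The other two statements are immediate.
\end{proof}

``Sufficiently homogeneous'' will mean $s$-homogeneous with $s$ above a bound that does not depend on $G$ or on the family.

\begin{lemma}
\label{lem:fan}
Suppose $K_{h,h}$ is not a depth-$r$ minor of $G$. Let $\cF$ be an $s$-homogeneous family of copies of $F$ in $G$, with $s$ sufficiently large. Let $J$ be closed and $u\notin J$.
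\begin{enumerate}
\item Fewer than $h$ vertices of $J$ can be reached from $u$ by paths of $F$ of length at most $r$ with no internal vertex in $J$.
\item Fewer than $h$ vertices $x\in J$ are such that $f(u)$ and $f(x)$ are $(r,s)$-joined for all $f\in\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a sunflower of $h$ members over $J$. If (1) fails, the images of the paths give $K_{h,h}$ as a depth-$r$ minor. If (2) fails, choose greedily $h^2$ internally disjoint paths from the $h$ images of $u$ to the images of $h$ such vertices $x$. The conclusion is the same.
\end{proof}

\begin{definition}
A family of copies of $F$ is {\em inseparable} if there is $Z\subseteq V(F)$ such that the members have distinct restrictions to $Z$ and, for every proper closed set $J$, the set $Z\setminus J$ lies in one component of $F-J$.
\end{definition}

Subfamilies of an inseparable family are inseparable.

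\begin{lemma}
\label{lem:bag}
Let $\cF$ be an inseparable, $|V(F)|$-homogeneous family of copies of $F$. Then every tree-decomposition of $F$ has a bag $B$ with $\cl(B)=V(F)$. Consequently, if a family $\fB$ of sets of size at most $k$ decomposes the images of all members, then $|\cF|\leq(k+1)^{|V(F)|}|\fB|$.
\end{lemma}
\begin{proof}
Suppose there is no such bag. We have $\cl(Z)=V(F)$. So for each node $\tau$ the set $Z\setminus\cl(B_\tau)$ is nonempty, and it lies in one component of $F-B_\tau$. Let $\tau$ point to the neighboring node on the side of this component.

Some adjacent nodes $\tau,\tau'$ point to each other. Then $S=B_\tau\cap B_{\tau'}$ separates $Z\setminus\cl(B_\tau)$ from $Z\setminus\cl(B_{\tau'})$. But both sets are contained in $Z\setminus\cl(S)$, which lies in one component of $F-\cl(S)$. This is a contradiction.

For the last statement, each member is determined by its restriction to a bag which it maps into a set of $\fB$.
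\end{proof}

\section{Chordal augmentation}
\label{sec:aug}
The name is explained by the following observation.

\begin{lemma}
\label{lem:gap}
Let $(G_i)$ be a chordal augmentation, and let $X$ be a set of vertices with $|X|\leq k\leq i$. Then $G_j[X]$ is chordal for some $j$ with $i\leq j\leq i+k^2$. In particular $\beta_k(G)\leq\kappa(G_{k+k^2})$.
\end{lemma}
\begin{proof}
For some such $j$ we have $G_j[X]=G_{j+1}[X]$, and this graph has no hole. A chordal graph has a tree-decomposition into cliques.
\end{proof}

Let $\cC$ be nowhere dense and let $r\geq4$. Put $h=h(r)$. Two vertices of $G\in\cC$ are {\em linked} if they are connected by $h$ internally disjoint paths of length at most $r$. A hole of length at most $r$ is {\em rigid} if no two non-consecutive vertices of it are linked.

Let $G^+$ be obtained from $G$ by adding all linked pairs and all chords of rigid holes. Every cycle of $G$ of length between $4$ and $r$ has a chord in $G^+$. Each edge of $G^+$ has a {\em witness} in $G$: the edge itself if it is present, and otherwise $h$ paths or a rigid hole.

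\begin{lemma}
\label{lem:lift}
Let $\cF'$ be a family of copies of $F'$ in $G^+$, and let $s$ be an integer. There are a graph $F$ with $V(F)\supseteq V(F')$ and an $s$-homogeneous family $\cF$ of copies of $F$ in $G$ such that:
\begin{enumerate}
\item the order of $F$ is bounded in terms of $F'$, $r$ and $h$ only;
\item $|\cF'|=O(|\cF|)$, and the members of $\cF$ restrict to distinct members of $\cF'$;
\item if $J$ is closed, $uv\in E(F')$ and $u\notin J$, then $F$ has a path from $u$ to $v$ of length at most $r$ with no internal vertex in $J$.
\end{enumerate}
If $\cF'$ is inseparable, so is $\cF$.
\end{lemma}
\begin{proof}
We may assume $s$ is large. Extend each member by a witness for each edge, and number the new vertices. There are boundedly many possibilities for the resulting labelled graph and for the kinds and positions of the witnesses in it. Keep the most frequent one and apply Lemma~\ref{lem:fur}. This gives (1) and (2).

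Statement (3) is clear if the witness is an edge. If it consists of $h$ paths, Lemma~\ref{lem:fan}(1) shows that one of them has no internal vertex in $J$.

Suppose it is a rigid hole and both its arcs from $u$ to $v$ have an internal vertex in $J$. Let $a,b$ be the first such vertices on the two arcs. They are not consecutive on the hole, and the path from $a$ through $u$ to $b$ meets $J$ only in its ends. A sunflower over $J$ shows that their images are linked, a contradiction.

Finally, if $J$ is closed for $\cF$ then $J\cap V(F')$ is closed for $\cF'$. By (3), the ends of each edge of $F'-J$ are connected in $F-J$. So the same set $Z$ shows that $\cF$ is inseparable.
\end{proof}

\begin{lemma}
\label{lem:nd}
The class $\{G^+:G\in\cC\}$ is nowhere dense.
\end{lemma}
\begin{proof}
Otherwise its graphs contain the $q$-subdivision of $K_n$ for all $n$. Let $h'=h((q+1)r)$. Let $F'$ consist of $h'$ paths of length $q+1$ which share only one end, the center. Call their other ends the feet. We find $n-h'$ copies of $F'$ which agree on the feet and are otherwise disjoint.

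Apply Lemma~\ref{lem:lift} with $s$ sufficiently large. For large $n$ the family $\cF$ has two members. The set $J$ on which they agree contains the feet and no other vertex of $F'$. By (3), every foot is reached from the center by a path of length at most $(q+1)r$ with no internal vertex in $J$. This contradicts Lemma~\ref{lem:fan}(1).
\end{proof}

We may therefore iterate. The {\em standard augmentation} of $G\in\cC$ is given by $G_1=G$ and $G_{i+1}=G_i^+$. Here $r=i+3$, and $h$ is chosen for the nowhere dense class $\{G_i:G\in\cC\}$. It is a chordal augmentation, and $\omega(G_i)$ is bounded for each $i$.

\begin{lemma}
\label{lem:cliques}
For every $i$ there is $k$ with the following property. For every $s$ and every $G\in\cC$, there is an inseparable $s$-homogeneous family $\cF$ of copies in $G$ of a graph of order at most $k$, with $\kappa(G_i)=O(|\cF|)$.
\end{lemma}
\begin{proof}
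A constant fraction of the cliques of $G_i$ have the same size $q\geq1$. They give an inseparable family of copies of $K_q$. Apply Lemma~\ref{lem:fur}, and then apply Lemma~\ref{lem:lift} $i-1$ times.
\end{proof}

Together with Lemmas~\ref{lem:bag} and~\ref{lem:gap}, this shows that the standard augmentation is optimal on each graph.

\begin{corollary}
\label{cor:opt}
For every $i$ there is $k$ such that $\kappa(G_i)=O(\beta_k(G))$ for all $G\in\cC$. Hence $\kappa(G_i)=O(\kappa(H_{k+k^2}))$ for every chordal augmentation $(H_j)$ of $G$.
\end{corollary}

The assumption that $\cC$ is nowhere dense cannot be weakened.

\begin{lemma}
\label{lem:converse}
If all graphs of a class have chordal augmentations with $\omega(G_i)\leq f(i)$, then the class is nowhere dense.
\end{lemma}
\begin{proof}
Suppose $G$ contains the $q$-subdivision of $K_n$, with branch vertices $1,\dots,n$. The {\em support} of a branch vertex $a$ is $\{a\}$. That of a vertex subdividing $ab$ is $\{a,b\}$. Put $k=3q+3$ and $i=k+k^2$.

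For $a<b<c$, the $k$ vertices of the cycle through $a,b,c$ induce a chordal graph $K$ in some $G_j$ with $j\leq i$. Some edge of $K$ joins two vertices with incomparable supports. Indeed, otherwise $a,b,c$ are pairwise non-adjacent, and every edge has both ends on one of the three subdivided edges. Shortest paths within these three vertex sets would then form a hole.

Let $N>f(i+1)$ and let $n$ be large. By Ramsey's theorem there are $3N$ branch vertices on whose triples this edge always occupies the same two positions. Split them into three consecutive blocks of size $N$, one for each of $a,b,c$. One of the three indices belongs to the first support and not to the second, and another to the second and not to the first. Letting these two range over their blocks gives $K_{N,N}$ in $G_i$.

All $4$-cycles of this $K_{N,N}$ have chords in $G_{i+1}$. So one of its sides is a clique of $G_{i+1}$, a contradiction.
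\end{proof}

\section{The cyclic grad and classes with bounded cyclic expansion}
\label{sec:grad}
\begin{definition}
The {\em cyclic grad of $G$ with rank $r$} is
$$\cgrad{r}(G)=\max_{\cZ}\frac{|\cZ|}{|E(\bigcup\cZ)|},$$
where $\cZ$ ranges over the nonempty polyhedral families of cycles of length at most $r$ in $G$. It is $0$ if there is no such family. A class has {\em bounded cyclic expansion} if each $\cgrad{r}$ is bounded on it.
\end{definition}

The subdivided triangles in the $q$-subdivision of $K_n$ form a polyhedral family with ratio $(n-2)/(3q+3)$. So, by Fact~\ref{fact:sub}, a class with bounded cyclic expansion is nowhere dense.

We shall show that such a class has no inseparable family of superlinear size. The main step concerns cycles whose edges need not be present in $G$. We call two consecutive vertices of a cycle a {\em side}.

\begin{lemma}
\label{lem:virtual}
Let $\cC$ have bounded cyclic expansion, let $C$ be a cycle of length $\ell\geq3$, and let $r\geq1$. For sufficiently large $s$, no $G\in\cC$ carries an $s$-homogeneous family $\cF$ of injective maps $V(C)\rightarrow V(G)$ such that:
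\begin{itemize}
\item every member maps every side to an $(r,s)$-joined pair;
\item the maximal proper closed sets are exactly the sides.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\cF$ exists. Put $h=h(\ell r)$ and $t=\ell h(\ell r+1)$. We take $s'$ large, and then $s$ much larger.

{\em Replacing the sides by paths.}
Consider a member of $\cF$. For each side take the corresponding edge of $G$ if it exists, and otherwise take $t$ paths of length at most $r$. We choose all these paths greedily so that their interiors are disjoint and avoid the image of $C$. After passing to a constant fraction of the members, we have copies of one graph $\Theta$ with $V(C)\subseteq V(\Theta)$. As in Lemma~\ref{lem:fur}, we may also assume that they all respect one labelling of $V(G)$ by $V(\Theta)$.

Order $V(G)$ linearly, and direct the paths of $\Theta$ around $C$. In each copy, replace each path by the lexicographically first path of $G$ with the same ends and the same sequence of labels. The maps remain copies of $\Theta$ which respect the labelling. Every subpath of a first path is itself first. Hence:
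\begin{equation}
\label{eq:sub}
\text{two copies which agree at two vertices of a path agree between them.}
\end{equation}

Take an $s'$-homogeneous subfamily $\cG$ by Lemma~\ref{lem:fur}. Its size is at least $c|\cF|$, with $c>0$ independent of $s$. From now on closed sets refer to $\cG$. Its members are distinct on $C$, so every proper closed set meets $V(C)$ inside a side.

By Fact~\ref{fact:hom}(2), the members of $\cF$ have at most $|\cF|/\lfloor s/\ell\rfloor<|\cG|$ different restrictions to the $i$th side. So this side lies in a proper closed set $B_i$. The set $B_i$ contains no other vertex of $C$. By \eqref{eq:sub} it contains all paths of the $i$th side.

{\em Choosing one path for each side.}
If $j\neq i$, one end of the $j$th side is outside $B_i$. By Lemma~\ref{lem:fan}(1), fewer than $h$ paths of the $j$th side have an internal vertex in $B_i$. Discard these paths, for all $i\neq j$. A side which had $t$ paths keeps at least $\ell^2rh$ of them.

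Choose a remaining path $P_i$ for each side, uniformly and independently. The chosen paths form a cycle $C'$ of length at most $\ell r$. Its vertices outside $P_i$ are outside $B_i$.

Call $x,y\in V(\Theta)$ {\em tied} if $g(x)$ and $g(y)$ are $(\ell r,s')$-joined for all $g\in\cG$. Fix all the choices except $P_i$. By Lemma~\ref{lem:fan}(2), fewer than $\ell rh$ vertices of $B_i$ are tied to a vertex of $C'$ outside $P_i$. So $P_i$ has such an internal vertex with probability less than $1/\ell$. We may therefore fix $C'$ so that, for every $i$, no internal vertex of $P_i$ is tied to a vertex of $C'$ outside $P_i$.

{\em The images of $C'$ are polyhedral.}
Let $J$ be a proper closed set, and suppose $C'-J$ has at least two components. Let $D$ be one of them. Its two neighbors $a,b\in J$ on $C'$ are distinct, and they are tied by Fact~\ref{fact:hom}(4).

These two vertices lie on a common $P_i$. If one of them is internal to a path, this follows from the choice of $C'$. Otherwise both are in $J\cap V(C)$, and they form a side. By \eqref{eq:sub}, $J$ contains the subpath of $P_i$ between $a$ and $b$. This subpath is then the whole of $C'-D$, a contradiction.

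As $\cG$ is partite, the cycles $g(C')$ are thus distinct and form a polyhedral family. Every edge of $C'$ lies in some $B_i$. By Fact~\ref{fact:hom}(2), every edge used by the family lies on at least $\lfloor s'/|V(\Theta)|\rfloor$ of its cycles. So
$$\cgrad{\ell r}(G)\geq\frac{\lfloor s'/|V(\Theta)|\rfloor}{\ell r}.$$
Since $|V(\Theta)|\leq\ell tr$, this is impossible for large $s'$.
\end{proof}

\begin{lemma}
\label{lem:key}
Let $\cC$ have bounded cyclic expansion. Let $\cF$ be a sufficiently homogeneous inseparable family of copies of $F$ in $G\in\cC$. Then $\cl(e)=V(F)$ for some vertex or edge $e$ of $F$. In particular $|\cF|\leq2|G|$.
\end{lemma}
\begin{proof}
Let $\cF$ be $s$-homogeneous and put $k=|V(F)|$. Suppose every vertex and every edge of $F$ lies in a proper closed set.

We add edges to $F$ as long as possible by the following rule. If two non-adjacent vertices of a proper closed set $J$ are connected, in the current graph, by a path with no internal vertex in $J$, join them. Let $F^*$ be the result. Every edge of $F^*$ lies in a proper closed set.

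Every member maps every edge of $F^*$ to an $(r,s)$-joined pair, where $r=k^{k^2}$. To see this, consider a new edge, a member $f$, and a set $S$ of at most $s$ vertices. Take $g$ equal to $f$ on $J$ and avoiding $S$ elsewhere. By induction, the images under $g$ of consecutive vertices of the path are connected by short paths with interiors outside $S$. Concatenate these paths. Each new edge thus multiplies the bound on the length by at most $k$.

Split $F^*$ repeatedly along separating cliques, the empty one included. This gives a tree-decomposition whose bags induce graphs without a separating clique. By Lemma~\ref{lem:bag}, some bag $B$ has $\cl(B)=V(F)$.

Suppose first that $B$ is a clique of $F^*$. Take a minimal $K\subseteq B$ with $\cl(K)=V(F)$. Then $|K|\geq3$, and $x\notin\cl(K-x)$ for each $x\in K$. Let $C$ be a triangle in $K$. Each of its sides is the trace on $C$ of a closed set.

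Suppose now that $B$ is not a clique. Having no separating clique, $F^*[B]$ is not chordal. Let $C$ be a hole in it. Let $J$ be a proper closed set, and let $D$ be a component of the nonempty graph $F^*[B]-J$. The neighbors of $D$ in $B$ form a clique, by the construction of $F^*$. This clique does not separate $F^*[B]$, so it equals $J\cap B$. Hence $J$ meets $C$ inside a side. Each side lies in some such $J$, and so is its trace.

In both cases the restriction of $\cF$ to $V(C)$ contradicts Lemma~\ref{lem:virtual}.
\end{proof}

We end this section by locating the new classes. A class has {\em locally bounded expansion} if, for each $\ell$, the subgraphs induced by its balls of radius $\ell$ form a class with bounded expansion.

\begin{lemma}
\label{lem:local}
Locally bounded expansion implies bounded cyclic expansion. Some nowhere dense classes do not have bounded cyclic expansion.
\end{lemma}
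\begin{proof}
Suppose some $\cgrad r$ is unbounded on the class. By Lemma~\ref{lem:fur} there are, for a fixed cycle $C$ of length $\ell$ and every $s$, partite $s$-homogeneous polyhedral families of copies of $C$ with more members than twice the number of edges they use. In such a family, every nonempty proper closed set is an arc of $C$, and every edge lies in a proper closed set.

Take a shortest subpath of $C$ with closure $V(C)$. Let $x,y$ be its ends and $I\neq\emptyset$ its interior. Then $y\notin\cl(I+x)$ and $x\notin\cl(I+y)$. Write $C-I$ as $x=p_0,\dots,p_m=y$.

Each $\cl(I+p_a)$ contains $p_0,\dots,p_a$ or $p_a,\dots,p_m$. Let $j$ be the largest index with $y\notin\cl(I+p_j)$. Then $\cl(I+p_a)$ contains $y$ for $a>j$. For $a\leq j$ it is contained in $\cl(I+p_j)$, so it contains $x$.

Keep the members $g$ with one fixed restriction to $I$. For each value of $g(x)$ form the union of the paths $g(p_0\dots p_j)$, and for each value of $g(y)$ that of the paths $g(p_{j+1}\dots p_m)$. These sets are disjoint. They are the branch sets of a depth-$\ell$ minor inside a ball of radius $\ell$. Sunflowers over $\cl(I+x)$ and $\cl(I+y)$ show that its minimum degree is at least $\lfloor s/\ell\rfloor$. This proves the first statement.

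For the second we use the theorem of Otto \cite{Otto} that every finite hypergraph has a finite conformal $N$-chordal bisimilar cover. Apply it to the complete $3$-uniform hypergraph on $N+2$ vertices, for $N\geq3$. It gives a finite graph $X_N$ with clique number $3$ and no hole of length at most $N$, in which every edge lies in at least $N$ triangles. So $\cgrad3(X_N)\geq N/3$.

Augment $X_N$ by leaving it unchanged for $i\leq N-2$ and making it complete afterwards. For each $i$ the clique numbers are bounded independently of $N$. By Lemma~\ref{lem:converse} the class of the graphs $X_N$ is nowhere dense.
\end{proof}

\section{Back to first-order queries}
\label{sec:fo}
Let $\cC$ be nowhere dense, with its standard augmentations. A tuple is {\em $i$-guarded} if its entries are pairwise equal or adjacent in $G_i$. Fix a finite relational signature $\sigma$. A {\em structure on $G$} is a $\sigma$-structure with universe $V(G)$ whose relations contain only $1$-guarded tuples. Colored spanning subgraphs of $G$ are examples.

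A circuit {\em evaluates $\varphi(\bar x)$ on $G$} if it takes the bits describing a structure on $G$ and outputs the truth value of $\varphi$ at every $1$-guarded tuple. This includes sentences and queries about vertices or edges. Circuits have NOT gates and AND and OR gates of unbounded fan-in. Their size counts gates and wires.

A formula is {\em conjunctive} if it is an existentially quantified conjunction of atoms. It is {\em constructible} if it is a Boolean combination of conjunctive formulas. Order $V(G)$ linearly. We define {\em derived predicates} inductively. Each has a level $i$ and holds only on $i$-guarded tuples.
\begin{itemize}
\item Equality and the symbols of $\sigma$ are derived. So is $x<_iy$, which says that $xy\in E(G_i)$ and $x<y$.
\item If $\theta(\bar x)$ is a constructible formula in derived predicates, then $[\theta]_i$ is derived. It holds on the $i$-guarded tuples which satisfy $\theta$.
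\item If $P(\bar x,y)$ is derived, so is $P^{\min}(\bar x,y)$. It says that $y$ is the least vertex with $P(\bar x,y)$.
\end{itemize}

\begin{lemma}
\label{lem:circuit}
For each derived predicate there is $j$ such that the predicate is computed, on every $G\in\cC$, by a circuit of bounded depth and size $O(\kappa(G_j))$.
\end{lemma}
\begin{proof}
We use induction on the definition. There are $O(\kappa(G_j))$ $j$-guarded tuples of any fixed length.

For $P^{\min}$ it suffices to mark the first $1$ among $N$ bits with size $O(N)$. Arrange the bits in a square. Find the first nonzero row, extract it, and find its first $1$. Each search is among $O(\sqrt N)$ bits, so it can be done directly with $O(N)$ wires.

For $[\theta]_i$ it suffices to treat a conjunctive formula $\exists\bar y\,\alpha(\bar x,\bar y)$, say with $k$ variables. We may assume that $i$ is at least $k$ and at least the level of each atom. Put $j=i+k^2$.

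By Lemma~\ref{lem:gap}, the image of a satisfying assignment induces a chordal graph in some $G_{j'}$ with $i\leq j'\leq j$. Join two variables if their values are equal or adjacent in $G_{j'}$. This gives a chordal graph $K$ in which $\bar x$ and the variables of each atom form cliques.

For each of the boundedly many such graphs $K$ we proceed as for acyclic queries \cite{Yan}. Begin with one table for each atom. By Fact~\ref{fact:chordal}(3), take a simplicial variable $y$ outside $\bar x$. For every $j$-guarded assignment to its closed neighborhood, form the AND of the tables which involve $y$. Then take the OR over the values of $y$. The result is a table on a clique of $K-y$, and it replaces those tables. Continue until only $\bar x$ remains, and take the AND of the remaining tables. The OR over all $K$ is the required value.
\end{proof}

It remains to show that every formula is equivalent to a constructible one. We do this by compactness. The derived predicates form a countable language. Let $T$ be the theory, in this language, of all structures on graphs of $\cC$ with all linear orders.

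A model $M$ of $T$ carries graphs $G_1\subseteq G_2\subseteq\dotsb$. Let $\Gamma$ be their union; adjacency refers to $\Gamma$ unless another graph is named. The following properties transfer from the finite structures.
\begin{itemize}
\item[(M1)] The first statement of Lemma~\ref{lem:gap} holds. Hence $\Gamma$ is chordal.
\item[(M2)] Two vertices connected in some $G_i$ by infinitely many internally disjoint paths of bounded length are adjacent.
\item[(M3)] For all $i$ and $r$, some $K_{h,h}$ is not a depth-$r$ minor of $G_i$.
\item[(M4)] The relation $<_i$ has no directed cycle.
\end{itemize}

An element is {\em pinned} by a tuple $\bar a$ if it is the only solution of a conjunctive formula $\pi(\bar a,y)$. If it is pinned by elements which are pinned by $\bar a$, then it is pinned by $\bar a$.

\begin{lemma}
\label{lem:convex}
Every vertex of an induced path of $\Gamma$ is pinned by the ends of the path.
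\end{lemma}
\begin{proof}
Suppose $c$ is not pinned by $\bar a$. By compactness, some homomorphism from $M$ to an elementary extension $M_1$ fixes $\bar a$ and moves $c$. Again by compactness, it extends to a homomorphism from $M_1$ to an elementary extension $M_2$, and so on. In the union we obtain an endomorphism. So it suffices to show that an endomorphism $\eta$ of a model fixes pointwise every induced path whose ends it fixes.

{\em Shortest paths.}
Let $Z$ be a set of fixed vertices, and let $\Lambda$ be the subgraph induced by the vertices adjacent to all of $Z$. We claim that a shortest path $R$ of $\Lambda$ between two fixed vertices is fixed pointwise.

All paths $\eta^n(R)$ are shortest in $\Lambda$, hence induced, and they lie in one $G_i$. Suppose $x$ is the first moved vertex of $R$. By Fact~\ref{fact:chordal}(1), applied at its predecessor, $x$ is adjacent to $\eta(x)$. So the sequence $\eta^n(x)$ is monotone for some $<_j$. By (M4) the paths $\eta^n(R)$ are distinct.

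By the $\Delta$-system lemma, infinitely many of them agree on a set of positions and are otherwise disjoint. Consider a maximal run of the other positions. By (M2) the two vertices which border it are adjacent. This is impossible on an induced path, and the claim follows.

{\em Induced paths.}
Suppose the statement about $\eta$ fails. Then some path $P=u,p_1,\dots,p_m,v$ has fixed non-adjacent ends and only moved internal vertices. Take a shortest such path. It is induced. The claim with $Z=\emptyset$ shows that $m\geq2$.

Let $Z$ be the set of fixed common neighbors of $u$ and $v$. By Fact~\ref{fact:chordal}(2), $P$ lies in $\Lambda$. Let $u,r_1,r_2,\dots,v$ be a shortest path of $\Lambda$. It is fixed pointwise. As $\Lambda$ is disjoint from $Z$, the vertex $r_1$ is not adjacent to $v$.

By Fact~\ref{fact:chordal}(1), $r_1$ is adjacent to $p_1$. By the minimality of $P$ it is adjacent to no $p_j$ with $j\geq2$. So $r_1,p_1,\dots,p_m,v$ is induced, and Fact~\ref{fact:chordal}(1) shows that $p_1$ is adjacent to $r_2$. Now the path $u,p_1,r_2$ contradicts the minimality of $P$.
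\end{proof}

In the next two lemmas $M$ is $\aleph_1$-saturated.

\begin{lemma}
\label{lem:select}
Let $P$ be derived and let $\delta$ be a finite disjunction of conjunctive formulas. If $P(\bar s,y)\wedge\neg\delta(\bar b,y)$ has a solution $c$, then it has a solution $c'$ such that $Q^{\min}(\bar s,c')$ holds for some derived $Q$.
\end{lemma}
\begin{proof}
Let $N$ be the countable set of all $n$ such that $Q^{\min}(\bar s,n)$ holds for some derived $Q$. It contains the entries of $\bar s$. Call a set {\em local} if it is defined by $Q(\bar s,y)$ for a derived $Q$.

Every nonempty local set meets $N$. The part of a local set defined by a constructible formula with parameters in $N$ is again local, since each parameter can be replaced by its definition. It follows that every finite local set is contained in $N$.

We may assume $c\notin N$. Take an ultrafilter on $N$ which contains the traces of all local sets containing $c$. The words ``almost all'' refer to it. A constructible formula with parameters in $N$ holds for $c$ if and only if it holds for almost all $n$. In particular the ultrafilter is not principal.

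Let $H$ be a subgraph of some $G_j$. Call $z$ a {\em hub of depth $d$} of $H$ if, for every finite set $X$ not containing $z$, almost all $n$ are connected to $z$ by a path of length at most $d$ in $H-X$. Call a function of $n$ {\em constant} if it takes one value for almost all $n$. A non-constant function avoids any given finite set for almost all $n$. This gives:
\begin{itemize}
\item[$(*)$] Suppose that, for almost all $n$, consecutive terms of $n=w_0(n),\dots,w_d(n)$ are equal or adjacent in $H$. If $w_a$ is the first constant term, then its value is a hub of depth $a$.
\end{itemize}
There are no hubs of depth $0$, and there are finitely many of each depth $d$. Indeed, given $h$ hubs of depth $d$, choose $h$ elements $n$ in turn, each with paths to all these hubs. Choose each path to avoid the other hubs and the vertices used for earlier elements, apart from its own end. This gives $K_{h,h}$ as a depth-$d$ minor, so $h$ is bounded by (M3).

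{\em Every hub of a graph $G_i$ belongs to $N$.}
Let $z$ be a hub of depth $d$ which is not an entry of $\bar s$. We may increase $i$. So we may assume that almost all $n$ are adjacent in $G_i$ to every entry of $\bar s$, as they satisfy $P(\bar s,n)$. By (M2), $z$ is adjacent to every entry of $\bar s$. We may assume that this holds in $G_i$, and that $i\geq k=d+1+|\bar s|$.

Put $j=i+k^2$. Let $H$ be the subgraph of $G_j$ induced by the common $G_j$-neighbors of the entries of $\bar s$. Its vertex set is local. Take a path of length at most $d$ from $n$ to $z$ in $G_i$ which avoids $\bar s$. By (M1), its vertices together with $\bar s$ induce a chordal graph in some $G_{j'}$ with $i\leq j'\leq j$. Shorten the path to an induced path of $G_{j'}$. By Fact~\ref{fact:chordal}(2) the result lies in $H$. So $z$ is a hub of $H$.

We now show by induction on $d$ that all hubs of $H$ of depth $d$ belong to $N$. Let $X\subseteq N$ be the finite set of hubs of depth $d-1$, and let $z\notin X$ be a hub of depth $d$. For $n\in N$, the ball $B(n)$ of radius $d$ around $n$ in $H-X$ is local. Almost all these balls contain $z$.

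Let $I$ be the intersection of those which do. By $(*)$ and the choice of $X$, every element of $I$ is a hub of depth $d$. So $I$ is finite. By saturation, finitely many of these balls already have a finite intersection. This is a finite local set containing $z$. Hence $z\in N$.

{\em End of the proof.}
Suppose the lemma fails. Then one disjunct $\exists\bar w\,\alpha(\bar b,y,\bar w)$ of $\delta$ holds for almost all $n$. Choose a satisfying assignment for each such $n$. The variables, including those for $\bar b$, become functions of $n$, and $y$ is not constant.

Say that two variables are neighbors if they occur in a common atom. Let $K$ be the component of $y$ among the non-constant variables. Let $\bar z$ list the values of the constant variables with a neighbor in $K$. By $(*)$ these are hubs of some $G_i$, so they belong to $N$.

Let $\gamma(\bar z,y)$ be the conjunction of the atoms which meet $K$, with the variables of $K-y$ existentially quantified. It holds for almost all $n$, and hence for $c$. Use its witnesses on $K$. For the other variables use the assignment of any $n$ at which all constant variables take their constant values. This satisfies $\alpha$ with $y=c$. So $\delta(\bar b,c)$ holds, a contradiction.
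\end{proof}

\begin{lemma}
\label{lem:skolem}
If a constructible formula $\theta(\bar a,\bar y)$ has a solution, then it has one whose entries are pinned by $\bar a$.
\end{lemma}
\begin{proof}
Pass to one term of a disjunctive normal form, and add the quantified variables of its unnegated parts to $\bar y$. We may thus assume $\theta=\alpha\wedge\neg\delta$, where $\alpha$ is a conjunction of atoms and $\delta$ is a finite disjunction of conjunctive formulas.

We use induction on $|\bar y|$, for all $\bar a$ and all formulas of this form. Let $\bar c$ be a nonempty solution. If one of its entries is pinned, move it to $\bar a$. If two entries are equal, identify their variables. In either case induction applies, so suppose that neither occurs.

Let $D$ be a component of the graph induced by $\bar c$. By Lemma~\ref{lem:convex}, the neighbors of $D$ in $\bar a$ form a clique. By Fact~\ref{fact:chordal}(3), some $c\in D$ is simplicial in the graph induced by $\bar a\bar c$. Let $y$ be its variable. Let $\bar u$ be the variables, including those for $\bar a$, whose values are adjacent to $c$, and let $\bar s$ be these values.

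The atoms of $\alpha$ which contain $y$ involve only $\bar u$ and $y$. Let $\alpha_0$ be their conjunction, and let $\alpha_1$ be that of the other atoms. Choose $i$ so that $\bar sc$ is $i$-guarded, and put $P(\bar u,y)=[\alpha_0]_i$. Take $Q$ from Lemma~\ref{lem:select}. Then $\bar c$ without $c$ satisfies
$$\alpha_1\ \wedge\ \bigl[\exists y\,(Q^{\min}(\bar u,y)\wedge P(\bar u,y))\bigr]_i\ \wedge\ \neg\exists y\,\bigl(Q^{\min}(\bar u,y)\wedge\delta\bigr).$$
The middle term is an atom in $\bar u$, so this formula has the required form. By induction it has a pinned solution. Extend this solution by the unique $y$ with $Q^{\min}(\bar u,y)$. The new element is pinned, and the extended tuple satisfies $\alpha\wedge\neg\delta$.
\end{proof}

\begin{corollary}
\label{cor:qe}
Every formula is equivalent modulo $T$ to a constructible formula.
\end{corollary}
\begin{proof}
It suffices to treat $\exists y\,\theta(\bar x,y)$ with $\theta$ constructible. By compactness it is enough to prove the following. If tuples $\bar a,\bar a'$ in $\aleph_1$-saturated models satisfy the same conjunctive formulas, and $\theta(\bar a,y)$ has a solution, then so has $\theta(\bar a',y)$.

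Take a solution $c$ pinned by a formula $\pi(\bar a,y)$. Let $\gamma_1,\dots,\gamma_m$ be the conjunctive formulas of which $\theta$ is a Boolean combination. By assumption some $c'$ satisfies $\pi(\bar a',c')$, as well as $\gamma_j(\bar a',c')$ whenever $\gamma_j(\bar a,c)$ holds.

Conversely, suppose $\gamma_j(\bar a',c')$ holds. Then $\exists y\,(\pi\wedge\gamma_j)$ holds at $\bar a'$, and hence at $\bar a$. By uniqueness $\gamma_j(\bar a,c)$ holds. Therefore $\theta(\bar a',c')$ holds.
\end{proof}

\section{Conclusion}
\label{sec:cncl}
The standard augmentation and Lemma~\ref{lem:converse} give the counterpart of Theorem~\ref{th:old} for nowhere dense classes.

\begin{theorem}
\label{th:nd}
A class is nowhere dense if and only if there is a function $f$ such that each of its graphs has a chordal augmentation with $\omega(G_i)\leq f(i)$ for all $i$.
\end{theorem}

\begin{theorem}
\label{th:fo}
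Let $\cC$ be nowhere dense and let $\varphi$ be a first-order formula. There is $k$ such that $\varphi$ is evaluated on every $G\in\cC$ by a circuit of bounded depth and of size
$$O(\beta_k(G))=O\bigl(|G|+\max_{|V(F)|\leq k}T_F(G)\bigr).$$
For each $\varepsilon>0$ the circuit can be built in time $O(|V(G)|^{1+\varepsilon})$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:qe}, $\varphi$ agrees on $1$-guarded tuples with a derived predicate. Apply Lemma~\ref{lem:circuit} and Corollaries~\ref{cor:opt} and~\ref{cor:dp}.

The derived predicate does not depend on $G$. So the circuit can be written down from the lists of cliques of boundedly many graphs $G_i$. Each $G_i$ is defined in $G$ by a fixed first-order formula. It has bounded clique number and degeneracy $|V(G)|^{o(1)}$, by Lemma~\ref{lem:nd} and \cite{NO3}. Hence it has $O(|V(G)|^{1+\varepsilon})$ cliques. On a nowhere dense class, the solutions of a fixed formula can be listed with constant delay after preprocessing in time $O(|V(G)|^{1+\varepsilon})$ \cite{SSV}.
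\end{proof}

Finally, the linear case has the following descriptions.

\begin{theorem}
\label{th:main}
For a class $\cC$ closed under subgraphs, the following are equivalent:
\begin{enumerate}
\item $\cC$ has bounded cyclic expansion;
\item there is a function $f$ such that every $G\in\cC$ has a chordal augmentation with $\kappa(G_i)\leq f(i)|G|$ for all $i$;
\item $\beta_k(G)=O(|G|)$ on $\cC$, for every $k$;
\item $T_F(G)=O(|G|)$ on $\cC$, for every pattern $F$;
\item $T_F(G)=O(|G|)$ on $\cC$, for every cycle $F$;
\item for every $c$, the lexicographic products $G\bullet K_c$ with $G\in\cC$ form a class with bounded cyclic expansion.
\end{enumerate}
If these conditions hold, every first-order formula is evaluated on the graphs $G\in\cC$ by circuits of bounded depth and size $O(|G|)$.
\end{theorem}
\begin{proof}
A class satisfying (1) is nowhere dense. Its standard augmentations satisfy (2), by Lemmas~\ref{lem:cliques} and~\ref{lem:key}. Lemma~\ref{lem:gap} shows that (2) implies (3), and Lemma~\ref{lem:dp} that (3) implies (4). Clearly (4) implies (5).

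Assume (5). Let $\cZ$ be a polyhedral family of cycles of length at most $r$, with union $H\in\cC$. By Lemma~\ref{lem:fur}, a constant fraction of $\cZ$ forms a partite $r$-homogeneous family of copies of one cycle. Its nonempty proper closed sets are arcs, so it is inseparable. Lemmas~\ref{lem:parse} and~\ref{lem:bag} give $|\cZ|=O(|H|)=O(|E(H)|)$. Thus (1) holds.

Clearly (6) implies (1). Assume (3), and let $H$ be a subgraph of $G\bullet K_c$. It projects onto a subgraph $H'$ of $G$ with $|H'|\leq|H|$. Take the preimages of the members of a $k$-atlas of $H'$. Their subsets of size at most $k$ form a $k$-atlas of $H$. So the class of all such $H$ satisfies (3), and hence (1). This proves (6).

The last statement follows from (3) and Theorem~\ref{th:fo}.
\end{proof}

Condition (3) is preserved when an apex vertex is allowed, as this vertex can be added to every bag. By Lemma~\ref{lem:local} we obtain:

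\begin{corollary}
Let $\cC$ consist of graphs obtained by adding a bounded number of arbitrary vertices to the graphs of a class with locally bounded expansion. Then $\cC$ has bounded cyclic expansion. Every pattern optimization problem has $(\min,+)$ circuits of linear size on $\cC$, and every first-order query has Boolean circuits of bounded depth and linear size on $\cC$.
\end{corollary}

For instance, take graphs whose girth and minimum degree both tend to infinity, and add a universal vertex to each. The corollary applies to this class, although it does not have locally bounded expansion.

\end{document}
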